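\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}_3}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
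\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Stacking orders of Scherk surfaces]{The Stacking Orders of\\ Doubly Periodic Scherk Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orders in which doubly periodic Scherk surfaces can be stacked into embedded minimal surfaces. Chen and Wu found that such a gluing gives nothing new unless the horizontal lattice is triangular, and they left that case open. There, the vertical planes between the Scherk surfaces have three possible directions. We prove that a finite or infinite sequence using all three directions occurs if and only if it contains three consecutive distinct directions, the middle one of which is not the direction of an end. We also prove, with no non-degeneracy or finiteness assumption, that two directions only give Scherk, Karcher--Meeks--Rosenberg, or Meeks surfaces.
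\end{abstract}

\maketitle

\section{Introduction}

This paper decides in which orders doubly periodic Scherk surfaces can be piled up into an embedded minimal surface.

By a \emph{Scherk surface} we always mean the doubly periodic one, in the quotient $\T^2\times\R$ where it has genus $0$ and four ends. Its two upward ends are asymptotic to parallel vertical flat annuli. So are its two downward ends, in another direction. Gluing two Scherk surfaces along one pair of ends gives the Karcher--Meeks--Rosenberg (KMR) examples, which are doubly periodic minimal surfaces (DPMSs) of genus $1$. Gluing them along both pairs gives members of Meeks' family~\cite{meeks}, the triply periodic minimal surfaces (TPMSs) of genus $3$ with an orientation-reversing translation.

Let $\sM_\eps\subset\R^3/\Lambda_\eps$ be connected, properly embedded minimal surfaces, where the horizontal lattices $\Lambda_\eps$ converge to a lattice $\Lambda^\circ$ as $\eps\to0$, possibly along a sequence. We call $(\sM_\eps)$ a \emph{stacking} if, for all sequences $\eps_i\to0$ and $h_i\in\R$, a subsequence of $\sM_{\eps_i}-(0,0,h_i)$ converges smoothly on compact sets, with multiplicity one, to a Scherk surface or to two disjoint vertical flat annuli. This is the hypothesis of Chen and Wu~\cite[Theorem~1]{cw}, read uniformly in the height. The number of Scherk pieces may be infinite or depend on $\eps$, and their distances may diverge at unrelated rates.

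The Scherk pieces divide $\sM_\eps$ into \emph{levels}, each consisting of two nearly flat annuli. The levels have two possible directions, or three if $\Lambda^\circ$ is triangular (Lemma~\ref{lem:structure}). We name the directions by the letters $1,2,3$. Reading them upwards gives the \emph{word} $(j_k)_{k\in I}$ of $\sM_\eps$. Here $I\subset\Z$ is an interval with at least two elements, and $j_k\ne j_{k+1}$. The first and last levels, when they exist, are the \emph{end levels}, and their letters are the \emph{end letters}. The other levels are \emph{inner}. An inner level $k$ is a \emph{return} if $j_{k-1}=j_{k+1}$, and a \emph{turn} otherwise. A turn is \emph{free} if $j_k$ is not an end letter.

The main theorem of~\cite{cw} says that a non-triangular $\Lambda^\circ$ only gives Scherk, KMR, or Meeks surfaces. The argument there treats finite or periodic words, with prescribed rates of degeneration, and in the periodic case it assumes that certain quantities $K_k$ are nonzero. The triangular case is left open. The only word with a turn that has been realized, to our knowledge, is $\cdots123123\cdots$. It is a limit of the gyrating H'-T surfaces of genus $4$, which were found in~\cite{markande} and proved to exist in~\cite{gyrating}. Our main result covers all lattices and all words.

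\begin{theorem}\label{thm:main}
Let $(\sM_\eps)$ be a stacking. For every sufficiently small $\eps$,
\begin{itemize}
\item either the word of $\sM_\eps$ has no turn, and $\sM_\eps$ is a Scherk surface, a KMR example, or a Meeks surface,
\item or $\Lambda^\circ$ is triangular and the word of $\sM_\eps$ has a free turn.
\end{itemize}
Conversely, every word with a free turn, whether finite or infinite in one or both directions, is the word of all members of some stacking.
\end{theorem}

For the converse we use lattices generated by horizontal vectors $2\pi\bx(j)$ with $\bx(1)+\bx(2)+\bx(3)=0$ and
\begin{equation}\label{eq:lattice}
\begin{cases}
|\bx(j)|=1,& j\text{ an end letter},\\
\eps^2|\log\eps|\le 1-|\bx(j)|^2\le2\eps^2|\log\eps|,&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Stacks without ends, and TPMSs}

A word indexed by $\Z$ is called \emph{two-sided}. All of its turns are free.

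\begin{theorem}\label{thm:tpms}
There is $\eps_0>0$ such that, for every two-sided word with a turn, every $0<\eps<\eps_0$, and every lattice $\Lambda$ satisfying~\eqref{eq:lattice}, there is a properly embedded minimal surface in $\R^3/\Lambda$ with this word. These surfaces depend continuously on $\Lambda$ and form a stacking as $\eps\to0$. The distance between consecutive Scherk pieces is $(1+o(1))|\log\eps|$ at turns and $(2+o(1))|\log\eps|$ at returns. If the word has least period $n$, the surface lifts to a TPMS of genus $n+1$. If the word is not periodic, all periods of the lift are horizontal.
\end{theorem}

Every lattice close enough to a triangular one satisfies~\eqref{eq:lattice} after scaling. So each such lattice carries TPMSs of every genus $g\ge4$ near the Scherk limit, and uncountably many non-periodic stacks. TPMSs of high genus and non-periodic stacks were previously obtained from catenoids~\cite{traizet2008,disorder}, and TPMSs also from saddle towers~\cite{towers}.

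It was expected in~\cite[Remark~3]{cw} that parallel levels have asymptotically equal lengths in the triangular case too. Theorem~\ref{thm:tpms} shows that this fails. In the word with period $12123$, the letter $1$ occurs at a turn and at a return, and the ratio of the two lengths tends to $2$.

\subsection{Stacks with ends, and DPMSs}

A word with $g+2$ letters describes a surface of genus $g$ with four ends. A one-sided word describes a surface of infinite genus with two Scherk ends.

\begin{theorem}\label{thm:dpms}
There is $\eps_0>0$ such that, for every finite or one-sided word with a free turn, every $0<\eps<\eps_0$, and every lattice $\Lambda$ satisfying~\eqref{eq:lattice}, there is a properly embedded minimal surface in $\R^3/\Lambda$ with this word. These surfaces depend continuously on $\Lambda$ and form a stacking as $\eps\to0$.

In particular, there is $\Theta_0<\pi/3$ such that, for all $\Theta\in(\Theta_0,\pi/3)$ and all $g\ge1$ with $g\ne2$, there is an embedded DPMS of genus $g$ with four ends whose top and bottom ends make the angle $\Theta$. Conversely, in any stacking and for small $\eps$, a surface of finite genus $g\ge1$ with non-parallel ends has $g\ne2$ and $\Theta<\pi/3$.
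\end{theorem}

Here $\Theta$ is measured in $(0,\pi/2]$. Weber and Wolf~\cite{ww} constructed DPMSs of every genus with orthogonal ends, and they raised the question of non-orthogonal ones. Those were known in genus $1$ from work of Baginski--Ramos Batista and of Douglas; see the account in~\cite{ww}.

\medskip

Our method is a variant of Traizet's opening of nodes~\cite{traizet2002,traizet2013}, which is also the method of~\cite{towers,cw}. We use the Gauss map as the coordinate, so that every stacking falls within the construction. The only unknown left at level $k$ is half the difference $\bd_k$ between the forces of its two annuli. If all $\bd_k$ vanish, a symmetry closes the periods exactly at returns and leaves a gap of half a lattice vector at turns. We show that only a free turn can produce a nonzero $\bd_k$, and that its effect can be passed on to all other levels.

Section~\ref{sec:scherk} recalls the Scherk surfaces. Section~\ref{sec:construction} shows that stackings correspond to solutions of a system of balance equations. Section~\ref{sec:main} studies these equations and proves the three theorems.

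\section{Doubly periodic Scherk surfaces}\label{sec:scherk}

The dot product on $\C^3$ is complex bilinear, and $\be=(0,0,1)$. Put
\[
\nu(z)=\Big(\frac{1-z^2}2,\ \frac{\ii(1+z^2)}2,\ z\Big),\qquad \bT(\theta)=(-\sin\theta,\cos\theta,0),
\]
and $\bT^\perp(\theta)=\bT(\theta+\pi/2)$. We have $\nu(e^{\ii\theta})=e^{\ii\theta}(\be+\ii\bT(\theta))$. Moreover $\nu'\cdot\nu'=1$ and $\nu\cdot\nu''=-1$, and all other products among $\nu,\nu',\nu''$ vanish. Wherever the Gauss map $z$ of a minimal surface is a local coordinate, the surface is given by
\[
X=\re\int\Phi,\qquad \Phi=R(z)\,\nu(z)\,dz,
\]
with $R$ holomorphic.

Let $p=e^{\ii\theta}$ and $p'=e^{\ii\theta'}\ne\pm p$. Consider the Scherk surface whose downward ends have period $2\pi\bT(\theta)$ and whose upward ends have period $2\pi\bT(\theta')$. For either orientation, and up to a translation, it is given by
\begin{gather}
R=\frac2{z^2-p^2}-\frac2{z^2-p'^2},\label{eq:scherk}\\
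X=\be\log\Big|\frac{z^2-p^2}{z^2-p'^2}\Big|-\bT(\theta)\arg\frac{z-p}{z+p}+\bT(\theta')\arg\frac{z-p'}{z+p'}.\nonumber
\end{gather}
The antipodal map $\varrho(z)=-1/\bar z$ satisfies
\begin{equation}\label{eq:half}
X\circ\varrho=X+\pi\big(\bT(\theta)+\bT(\theta')\big)
\end{equation}
modulo the periods. In particular, the lifts of the upward ends are evenly spaced, and so are the lifts of the downward ends.

\begin{lemma}\label{lem:structure}
Let $(\sM_\eps)$ be a stacking and let $\eps$ be small. There are heights $H_k$, indexed by a nonempty interval of integers, with $\inf_k(H_{k+1}-H_k)\to\infty$, such that $\sM_\eps-H_k\be$ is close to a Scherk surface on compact sets, uniformly in $k$. For each $\eta>0$ there is $K$ such that, for small $\eps$, the part of $\sM_\eps$ outside the slabs $|x_3-H_k|\le K$ consists of pairs of annuli, on each of which the normal is within $\eta$ of a fixed horizontal vector. The surface is orientable. The annuli have two possible directions, or three if $\Lambda^\circ$ is triangular.
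\end{lemma}

\begin{proof}
The height on a Scherk surface has exactly two critical points. They are non-degenerate and lie at the same height, and far from them the surface approaches two flat annuli. By the compactness in the definition of a stacking, the critical points on $\sM_\eps$ therefore come in pairs, near heights $H_k$ with the stated properties. There is at least one pair, since $\sM_\eps$ is connected.

For the same reason, each horizontal section outside the slabs consists of two closed curves, along which the normal is within $\eta$ of a horizontal vector perpendicular to their homotopy class. The height has no critical point there, so the curves sweep out annuli and their class is constant. The two annuli of a level have opposite normals in both adjacent pieces, so an orientation passes from each piece to the next.

The last claim is~\cite[Lemma~2]{cw}, and we recall why it holds. The periods of two consecutive levels form a basis of $\Lambda^\circ$ with equal lengths. After scaling, three consecutive levels thus give unit vectors $\bT$, $\bT'$ and $\pm\bT+b\bT'$ with $b\in\Z$. Hence $b=0$ or $|b|=2|\bT\cdot\bT'|=1$. In the second case the lattice is triangular and has exactly three directions of this length.
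\end{proof}

It suffices to prove statements about small $\eps$ along subsequences. So, after a similarity, we may fix angles $\theta(j)$ such that the letter $j$ stands for the period $2\pi\bT(\theta(j))\in\Lambda^\circ$. In the triangular case we take $\theta(j)=2\pi j/3$. The corresponding vectors of a nearby lattice $\Lambda$ are denoted by $2\pi\bx(j)$. We abbreviate
\[
\theta_k=\theta(j_k),\qquad \bT_k=\bT(\theta_k),\qquad \bx_k=\bx(j_k).
\]
The $k$-th Scherk piece lies between the levels $k-1$ and $k$.

\section{Construction of stacks}\label{sec:construction}

Fix a word. A superscript $\circ$ marks a central value. Only finitely many patterns $j_{k-1}j_kj_{k+1}$ exist, so all constants below depend only on $\Lambda^\circ$, and not on the word or the level.

\subsection{Opening nodes}\label{sec:nodes}

A pair $e=(k,s)$ with $k\in I$ and $s=\pm$ is called a \emph{neck}. Put
\[
p_e^\circ=s\exp(\ii\theta_k),\qquad P_e^\circ=\be+\ii s\bT_k,\qquad t_e^\circ=0.
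\]
Let $R_k^\circ$ be the function~\eqref{eq:scherk} with $\theta=\theta_{k-1}$ and $\theta'=\theta_k$. Fix a small $r>0$ such that the $4r$-neighborhood $V_e$ of the segment $[0,p_e^\circ]$ is at distance more than $2r$ from the other points $\pm\exp(\ii\theta(j))$. Let $\Omega_k$ be the Riemann sphere minus the closed disks of radius $r$ around the four poles of $R_k^\circ$. For $(p_e,t_e)$ near $(p_e^\circ,0)$, let
\[
y_e=\sqrt{(z-p_e)^2-4t_e}
\]
be the branch on $|z-p_e^\circ|>r/4$ that is close to $z-p_e$.

A \emph{chain} consists of numbers $(p_e,t_e)$ and holomorphic functions $R_k$ on $\Omega_k$, all uniformly close to their central values, with the following properties.
\begin{enumerate}
\item $R_k=O(z^{-4})$ at infinity.
\item At an inner neck $e=(k,s)$, the functions
\[
\varphi_e=\tfrac12(R_{k+1}-R_k)\,y_e,\qquad \chi_e=\tfrac12(R_{k+1}+R_k)
\]
extend holomorphically over the disk around $p_e^\circ$.
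\item At an end neck, $t_e=0$, and the function of the adjacent piece extends over the disk with just a simple pole at $p_e$.
\end{enumerate}

Suppose that $t_e\ne0$ at all inner necks. We join $\Omega_k$ to $\Omega_{k+1}$ by the annuli
\[
uv=t_e,\qquad z=p_e+u+v,
\]
with $y_e=v-u$ on $\Omega_k$ and $y_e=u-v$ on $\Omega_{k+1}$. Such an annulus is the double cover of the disk branched over $p_e\pm2\sqrt{t_e}$. At end necks we fill in punctured disks. This gives a Riemann surface $\Sigma$. Since $dz=(u-v)\,du/u$, the forms $R_k\nu\,dz$ extend over the annuli as
\begin{equation}\label{eq:neckform}
\Phi=\big(\varphi_e+(u-v)\chi_e\big)\,\nu\,\frac{du}u.
\end{equation}
Every holomorphic function on the double cover has the form $\varphi(z)+(u-v)\chi(z)$. So property~(2) says exactly that $\Phi$ extends holomorphically.

\subsection{Weierstrass data}

For $e=(k,s)$, let $S_e$ be the principal part of $R_{k+1}$, or equivalently of $-R_k$, in the Laurent expansion around $p_e^\circ$. Put $W_k=S_{k,+}+S_{k,-}$. Then $R_k=W_{k-1}-W_k$. At an inner neck we have $\varphi_e=(S_e+\Delta_e)y_e$, where
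\begin{equation}\label{eq:Delta}
\Delta_{k,s}=S_{k,-s}-\tfrac12(W_{k-1}+W_{k+1}).
\end{equation}
We regard $S_e$ as a bounded holomorphic function on $|z-p_e^\circ|>r$ that vanishes at infinity, and $\Delta_e$ as a bounded holomorphic function on $V_e$. Both spaces carry the supremum norm. The A-periods are
\begin{equation}\label{eq:P}
P_e=\frac1{2\pi\ii}\oint_{|z-p_e^\circ|=2r}S_e\,\nu\,dz,\qquad\text{and we put}\quad q_e=P_e\cdot P_e.
\end{equation}
The components of $\nu$ span the polynomials of degree at most $2$. So property~(1) means that $P_{k,+}+P_{k,-}$ is independent of $k$. The real A-periods $-2\pi\im P_e$ lie in $\Lambda$ exactly when $\im P_{k,s}=s\bx_k$. Together, these two conditions say that
\begin{equation}\label{eq:data}
P_{k,s}=\ff+s(\bd_k+\ii\bx_k),\qquad \ff,\bd_k\in\R^3.
\end{equation}
We write
\[
Z_k=\ff+\ii\bx_k,\quad \kappa_k=Z_k\cdot Z_k,\quad m_k=\kappa_k+|\bd_k|^2,\quad w_k=2\bd_k\cdot Z_k,
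\]
so that
\begin{equation}\label{eq:q}
q_{k,+}=m_k+w_k,\qquad \bar q_{k,-}=m_k-w_k.
\end{equation}
Note that $\kappa_k$ depends on $k$ only through the letter $j_k$.

We call $(\ff,\Lambda,\bd)$ \emph{admissible data} if $|\ff-\be|$, $|\bx(j)-\bT(\theta(j))|$ and $|\bd_k|$ are all at most a small number $\delta$, and if $\bd_k=0$ and $\kappa_k=0$ at the end levels.

\subsection{Using the Implicit Function Theorem}

We first treat a single neck and omit its subscript.

\begin{lemma}\label{lem:neck}
For $(P,\Delta)$ near $(P^\circ,\Delta^\circ)$, there is a unique $(S,p,t)$ near $(S^\circ,p^\circ,0)$ such that~\eqref{eq:P} holds and $(S+\Delta)y$ extends holomorphically over the disk. It depends holomorphically on $(P,\Delta)$, and we write $S=\cS(P,\Delta)$. Moreover:
\begin{enumerate}
\item[(a)] $q/t$ is holomorphic and nowhere zero;
\item[(b)] $\|\partial_\Delta\cS\|\le C|q|$;
\item[(c)] $\partial_P\cS(P^\circ,\Delta^\circ)\bv$ is the unique linear combination of $(z-p^\circ)^{-n}$, $n=1,2,3$, whose period~\eqref{eq:P} is $\bv$.
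\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ denote the principal part, given by a Cauchy integral over $|z-p^\circ|=r/3$. Since $Sy$ is bounded at infinity, the extension property is equivalent to
\begin{equation}\label{eq:S}
S=\frac{c-\Pi(\Delta y)}{y}
\end{equation}
for a constant $c$, whose central value is $1/p^\circ$. From $y=z-p-2t/(z-p)+O(t^2)$ we obtain
\begin{align}
S&=\frac c{z-p}+\frac{2t\Delta(p)}{(z-p)^2}+\frac{2ct}{(z-p)^3}+O(t^2),\label{eq:Sexp}\\
P&=c\,\nu(p)+2t\Delta(p)\,\nu'(p)+ct\,\nu''+O(t^2).\nonumber
\end{align}
At $t=0$, the derivatives of $P$ with respect to $c,p,t$ are $\nu$, $c\nu'$ and $2\Delta(p)\nu'+c\nu''$. They are independent, so the Implicit Function Theorem gives $(c,p,t)$.

Part~(a) follows from $q=-2c^2t+O(t^2)$. If $q=0$, then $t=0$, $P=c\nu(p)$, and $S=c/(z-p)$ does not depend on $\Delta$. As $q$ is part of a coordinate system near $P^\circ$, this gives~(b). Part~(c) follows from~\eqref{eq:Sexp}.
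\end{proof}

\begin{proposition}\label{prop:chain}
For admissible data with $\delta$ small, a fixed neighborhood of the central chain contains exactly one chain with the periods~\eqref{eq:data}. It is $O(\delta)$-close to the central chain, and this remains true outside the disks of radius $r/2$. As a function of the data, it is Lipschitz for the supremum norm and continuous for the product topology. If $q_e\ne0$ at all inner necks, then $\Phi$ has no zero on $\Sigma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:neck}, such chains are the solutions of $S_e=\cS(P_e,\Delta_e)$, with $\Delta_e$ given by~\eqref{eq:Delta}. At an end neck $q_e=0$, so the right side does not involve $\Delta_e$. By~(b), the right side has Lipschitz constant $O(\delta)$ on a fixed small ball around $(S_e^\circ)$ in the supremum norm. It moves the center of that ball by $O(\delta)$. The contraction principle gives existence, uniqueness and Lipschitz dependence, and~\eqref{eq:S} gives the estimate outside the smaller disks. The Picard iterates converge uniformly, and each of their components involves only finitely many $\bd_k$. This proves continuity for the product topology.

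The central forms $R_k^\circ\nu\,dz$ have no zeros, so $\Phi$ has none on $\Omega_k$. On a neck, $(u-v)^2$ is uniformly close to $(z-p_e^\circ)^2$. So at each point, the scalar factor in~\eqref{eq:neckform} is close to $(z-p_e^\circ)R_{k+1}^\circ$ or to $-(z-p_e^\circ)R_k^\circ$. Both are bounded away from zero.
\end{proof}

\subsection{B-period problem}

On the annulus $|u|,|v|\le3r$, expand~\eqref{eq:neckform} as
\[
\Phi=\Big(P_e+\sum_{n\ge1}(A_nu^n+A_n'v^n)\Big)\frac{du}u,\qquad |A_n|,|A_n'|\le C(3r)^{-n}.
\]
For $|u|,|v|\le5r/2$ this gives
\begin{equation}\label{eq:X}
\begin{aligned}
\Phi&=\big(P_e+O(|u|+|v|)\big)\,du/u,\\
X&=\re(P_e\log u)+\text{const}+O(|u|+|v|).
\end{aligned}
\end{equation}
The same holds at a downward end with $v=0$. It holds at an upward end with $u=0$ in the error terms and $-\log v$ in place of $\log u$.

For an inner neck $e=(k,s)$, put $z_e=(1-2r)p_e^\circ$. Let $B_e$ be a path that follows the segment from $0$ to $z_e$ in $\Omega_k$, crosses the neck, and follows the segment from $z_e$ to $0$ in $\Omega_{k+1}$. The cycles $B_k=B_{k,+}-B_{k,-}$ and the A-cycles generate the homology of $\Sigma$.

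\begin{lemma}\label{lem:B}
For a branch of the logarithm that depends on the path,
\[
\int_{B_e}\Phi=-P_e\log q_e+\cJ_e(P_e,\Delta_e),
\]
where $\cJ_e$ is holomorphic in a full neighborhood of $(P_e^\circ,\Delta_e^\circ)$. At that point,
\begin{equation}\label{eq:dJ}
\partial_\Delta\cJ_e\,\dot\Delta=-2\int_0^{p_e^\circ}\dot\Delta\,\nu\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0$ be the solution of $p+u+t/u=z_e$ near $-2rp^\circ$. The path crosses the neck from $u=t/u_0$ to $u=u_0$, so
\[
\int_{B_e}\Phi=P\log\frac{u_0^2}t+\sum_{n\ge1}\frac{A_n+A_n'}n\Big(u_0^n-\frac{t^n}{u_0^n}\Big)-2\int_0^{z_e}(S+\Delta)\nu\,dz.
\]
The term $(u-v)\chi\nu$ is odd under the exchange of $u$ and $v$. Hence $A_n+A_n'$ is twice the $n$-th Laurent coefficient of $\varphi\nu$ on $|u|=3r$. This coefficient is holomorphic in $(P,\Delta)$, also at $t=0$. With Lemma~\ref{lem:neck}(a), this proves the first claim.

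For $P=P^\circ$ we have $t=0$, and $c$, $p$, $u_0$, $S$ and $q/t$ do not depend on $\Delta$. The series equals $2\int_p^{z_e}(\varphi\nu-P)\,dz/(z-p)$ with $\varphi=c+(z-p)\Delta$. This gives~\eqref{eq:dJ}.
\end{proof}

For fixed $(\ff,\Lambda)$ and an inner level $k$, define
\[
J_k(\bd)=\re\sum_{s=\pm}s\,\cJ_{k,s}(P_{k,s},\Delta_{k,s}),\qquad G_k(\bd)=J_k(\bd)-J_k(0).
\]
These functions are defined for all admissible data, and Proposition~\ref{prop:chain} gives
\begin{equation}\label{eq:lip}
G_k(0)=0,\qquad |G_k(\bd)-G_k(\bd')|\le C\|\bd-\bd'\|_\infty.
\end{equation}
When $q_{k,\pm}\ne0$ we also define, with the principal logarithm,
\[
L_k=-\tfrac12\log|q_{k,+}q_{k,-}|,\qquad
\xi_k=\begin{cases}\log(q_{k,+}/\bar q_{k,-}),&k\text{ a return},\\ \log(-q_{k,+}/\bar q_{k,-}),&k\text{ a turn}.\end{cases}
\]
The next formula is exact. The minus sign in $\xi_k$ is what separates turns from returns.

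\begin{proposition}\label{prop:period}
If $q_e\ne0$ at all inner necks, then
\[
\re\int_{B_k}\Phi\equiv2L_k\bd_k+G_k(\bd)-\re(\xi_kZ_k)\pmod\Lambda.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:B} and~\eqref{eq:data}, the real period is
\begin{equation}\label{eq:raw}
2L_k\bd_k-\ff\log|q_{k,+}/q_{k,-}|+\bx_k(\arg q_{k,+}+\arg q_{k,-})+J_k(\bd).
\end{equation}
Modulo $\Lambda$, the vector $\pi(\bx_{k-1}+\bx_{k+1})$ is $0$ at a return and $\pi\bx_k$ at a turn. So it suffices to prove that
\begin{equation}\label{eq:J0}
J_k(0)\equiv\pi(\bx_{k-1}+\bx_{k+1})\pmod\Lambda.
\end{equation}
Take $\bd=0$. By uniqueness, the chain of a word with ends is part of the chain of any two-sided extension of that word. So we may assume that the word is two-sided. Then $(\ff,\Lambda)$ is unconstrained, and by continuity we may assume that all $\kappa_k\ne0$. All necks are then open. As $q_{k,-}=\bar q_{k,+}$, formula~\eqref{eq:raw} shows that $J_k(0)\equiv\re\int_{B_k}\Phi$.

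We have $\overline{\varrho^*(R_k\nu\,dz)}=R_k^*\nu\,dz$, where $R_k^*(z)=-z^{-4}\overline{R_k(-1/\bar z)}$. This operation fixes $R_k^\circ$. The forms $R_k^*\nu\,dz$ extend over the double covers branched at the antipodes of the original branch values. Hence the $R_k^*$ form a chain that is $O(\delta)$-close to the central one. Its A-periods are $\overline{P_{k,-s}}=P_{k,s}$, so it is the original chain. Thus $\varrho$ is an anti-holomorphic involution of $\Sigma$ that preserves each piece, exchanges the necks $(k,\pm)$, and satisfies
\begin{equation}\label{eq:antipodal}
\varrho^*\Phi=\bar\Phi.
\end{equation}

Let $\bv_k=\re\int\Phi$ along a path from $0$ to $\infty$ in $\Omega_k$. This path and its image under $\varrho$ form a loop within the piece, so $2\bv_k\in\Lambda$. By~\eqref{eq:half} and closeness to the central chain, $\bv_k\equiv\pi(\bx_{k-1}+\bx_k)$. The path $\varrho(B_{k,+})$ joins the points $\infty$ of the two pieces through the neck $(k,-)$. Therefore
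\[
\re\int_{B_{k,+}}\Phi=\re\int_{\varrho(B_{k,+})}\Phi\equiv-\bv_k+\re\int_{B_{k,-}}\Phi+\bv_{k+1},
\]
which proves~\eqref{eq:J0}.
\end{proof}

For words with ends we also need the leading part of $G_k$. Let $\Lambda^\circ$ be triangular. We identify a horizontal vector at level $k$ with its coordinates $(\alpha,\beta)$ in the positive orthonormal frame whose first vector is $\bx_k/|\bx_k|$. Define $\tau_k=\pm1$ by $\theta_k-\theta_{k-1}\equiv\tau_k\pi/3\pmod\pi$, and put
\[
\mM_k=-\begin{pmatrix}\sa&-\tau_k\scc\\ \tau_k\scc&\sbb\end{pmatrix},\qquad
\begin{aligned}
\sa&=\tfrac73-\tfrac14\log3=2.058\ldots,\\
\sbb&=1-\tfrac14\log3=0.725\ldots,\\
\scc&=\tfrac1{\sqrt3}+\tfrac{\sqrt3}4\log3=1.053\ldots.
\end{aligned}
\]
Finally, let
\[
N_k=\mM_k\bd_{k-1}+\mM_{k+1}^{\top}\bd_{k+1},\qquad D_k=|\bd_{k-1}|+|\bd_{k+1}|.
\]

\begin{lemma}\label{lem:coupling}
Suppose that all $\bd_k$ are horizontal and that
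\begin{equation}\label{eq:ratio}
|\kappa_k|^{1/2}D_k\le|\bd_k|\quad\text{at every inner level}.
\end{equation}
Then $|G_k+2N_k|\le C|\bd_k|+C\delta^{1/2}D_k$ at every inner level.
\end{lemma}

\begin{proof}
A dot will denote the value at $\bd$ minus the value at $0$. Put $\sigma_k=\max_s\|\dot S_{k,s}\|$, which is zero at end levels. At $\bd=0$ we have $|q_{k,s}|=|\kappa_k|$. We change $\Delta$ first and $P$ second. Lemma~\ref{lem:neck}(b) then gives
\begin{equation}\label{eq:Sdot}
\dot S_{k,s}=s\,\partial_P\cS(P^\circ,\Delta^\circ)\bd_k+O(\delta|\bd_k|)+O\big(|\kappa_k|(\sigma_{k-1}+\sigma_k+\sigma_{k+1})\big).
\end{equation}
As $\kappa_k=O(\delta)$, this implies $\sigma_k\le C|\bd_k|+C|\kappa_k|(\sigma_{k-1}+\sigma_{k+1})$. Suppose that $\sigma_k\le2C|\bd_k|+E$ for all $k$, which is true for large $E$. By~\eqref{eq:ratio}, the same then holds with $E/2$. Hence $\sigma_k\le2C|\bd_k|$, and the error in~\eqref{eq:Sdot} is $O(\delta^{1/2}|\bd_k|)$. With $p=\exp(\ii\theta_k)$, equations~\eqref{eq:Delta} and~\eqref{eq:dJ} give
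\[
G_k=\re\int_{-p}^p(\dot W_{k-1}+\dot W_{k+1})\,\nu\,dz+O(|\bd_k|+\delta D_k).
\]

To evaluate the integral we use Weierstrass' integral-free formula. The expression $\Xi[U]=-\nu U''+\nu'U'-\nu''U$ satisfies $\Xi[U]'=-U'''\nu$, and $\Xi[\bv\cdot\nu]=\bv$ for constant $\bv$. So the function in Lemma~\ref{lem:neck}(c) is $-\big((\bv\cdot\nu)\log(z-p^\circ)\big)'''$. For $l=k\pm1$, the main term of $\dot W_l$ is therefore $-U'''$, where
\[
U=(\bd_l\cdot\nu)\log\frac{z-\exp(\ii\theta_l)}{z+\exp(\ii\theta_l)}.
\]
It contributes $\re\Xi[U](p)-\re\Xi[U](-p)$ to $G_k$. Adding an imaginary constant to the logarithm does not change $\re\Xi[U]$. So near each of $\pm p$, with $z=e^{\ii\theta}$ and $\phi=\theta-\theta_l$, we may take $U=\ii z\,h$, where
\[
h=(\alpha_l\cos\phi+\beta_l\sin\phi)\,\lambda,\qquad \lambda=\log|\tan(\phi/2)|.
\]
By the chain rule, the horizontal part of $\Xi[\ii zh]$ is $-h_{\theta\theta}\bT(\theta)+h_\theta\bT^\perp(\theta)$, and the vertical part is $\ii(h+h_{\theta\theta})$, which is imaginary. The function $h$ has period $\pi$. So the contribution to $-G_k/2$ is $h_{\theta\theta}\bT_k-h_\theta\bT_k^\perp$, evaluated at $\theta=\theta_k$. Since $\lambda_\theta=1/\sin\phi$, its coordinates are
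\[
\begin{pmatrix}-\lambda\cos\phi-2-\cot^2\phi&\cot\phi-\lambda\sin\phi\\ \lambda\sin\phi-\cot\phi&-\lambda\cos\phi-1\end{pmatrix}
\begin{pmatrix}\alpha_l\\ \beta_l\end{pmatrix}.
\]
This matrix has period $\pi$ in $\phi$. It equals $\mM_k$ for $l=k-1$ and $\mM_{k+1}^\top$ for $l=k+1$. We computed in the central frames, which differ from the chosen frames by $O(\delta)$.
\end{proof}

\subsection{Balance condition}

The \emph{balance equations} are
\begin{equation}\label{eq:balance}
2L_k\bd_k+G_k(\bd)=\re(\xi_kZ_k)\qquad\text{at every inner level }k.
\end{equation}
From now on, all limits as $\eps\to0$ are uniform in $k$, and the word may depend on $\eps$.

\begin{proposition}\label{prop:balance}
For small $\eps$, the members of a stacking are given by admissible data such that
\begin{equation}\label{eq:conditions}
\delta\to0,\qquad q_e\ne0\text{ at inner necks},\qquad L_k|\bd_k|\to0,
\end{equation}
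and such that~\eqref{eq:balance} holds. Conversely, admissible data satisfying~\eqref{eq:balance} and~\eqref{eq:conditions} define, for small $\eps$, a stacking with the given words. In both cases $\xi_k\to0$ and
\begin{equation}\label{eq:length}
H_{k+1}-H_k\sim L_k\sim-\log|q_{k,\pm}|.
\end{equation}
\end{proposition}

\begin{proof}
\emph{A stacking is given by chains.} By Lemma~\ref{lem:structure}, the Gauss map identifies a part of the $k$-th piece with $\Omega_k$, and $R_k-R_k^\circ\to0$. An inner annulus, together with two collars, is mapped properly and with degree two onto the disk $|z-p_e^\circ|<2r$. By the Riemann--Hurwitz formula it is branched over two distinct points. These tend to $p_e^\circ$, because $\eta$ in Lemma~\ref{lem:structure} is arbitrary. So it is an annulus as in Section~\ref{sec:nodes}, with $t_e\ne0$.

On an end, the height is a proper harmonic function without critical points. Hence the end is a punctured disk, and $\Phi_3$ has a simple pole at the puncture. The Gauss map is bounded and has degree one there, so it extends to a coordinate in which $R$ has a simple pole. We thus have a chain, and its periods have the form~\eqref{eq:data}.

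At an end level $q_{k,\pm}=0$. So $m_k=w_k=0$, and $\bd_k$ is orthogonal to $\ff$ and $\bx_k$. The two ends are asymptotic to flat annuli spanned by $\bx_k$ and $\ff\pm\bd_k$. They are disjoint, so these annuli are parallel. Hence $\bd_k=0$ and $\kappa_k=0$, and the data are admissible.

\emph{The shape of a level.} Consider any admissible data with $\delta\to0$, with open inner necks, and with all real periods in $\Lambda$. Let $H_k$ be the height of $0\in\Omega_k$. By~\eqref{eq:X}, on the neck $(k,s)$ we have
\begin{equation}\label{eq:height}
x_3=H_{k+1}+\gamma_s\log|u|+O(1)=H_k-\gamma_s\log|v|+O(1),
\end{equation}
where $\gamma_s=\be\cdot P_{k,s}\to1$. With Lemma~\ref{lem:neck}(a), this gives~\eqref{eq:length}.

Let $\bn$ be a unit vector orthogonal to $\ff$ and $\bx_k$, and write $\bn\cdot\Lambda=\omega\Z$. Note that $\bn\cdot P_{k,s}=s\,\bn\cdot\bd_k$. For $H_k+K\le h\le H_{k+1}-K$, the sections of the two necks at height $h$ are nearly straight closed curves. By~\eqref{eq:X}, the values of $\bn\cdot X$ on them differ by $\ell(h)+O(e^{-K/2})$, where $\ell$ is an affine function of slope $(2+o(1))\,\bn\cdot\bd_k$. The ends of a Scherk surface are evenly spaced. So at both endpoints of the interval, $\ell$ is within $O(e^{-K/2})+o(1)$ of $\omega/2+\omega\Z$.

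\emph{Necessity.} In a stacking the two necks are disjoint. Hence both endpoint values of $\ell$ are near the same element of $\omega/2+\omega\Z$, since otherwise one section would pass through the other. Letting $\eps\to0$ and then $K\to\infty$, we obtain $L_k\,\bn\cdot\bd_k\to0$. The other components of $\bd_k$ are $O(|w_k|)$, and $|w_k|\le e^{-L_k/2}$ by~\eqref{eq:q} and~\eqref{eq:length}. So $L_k|\bd_k|\to0$.

By Proposition~\ref{prop:period}, the distance from $\re(\xi_kZ_k)=\ff\re\xi_k-\bx_k\im\xi_k$ to $\Lambda$ then tends to $0$. Since $|\im\xi_k|\le\pi$ and $2\pi\bx_k$ is primitive, we get $\xi_k\to0$. The right side in Proposition~\ref{prop:period} is now a small lattice vector, so it is zero. This is~\eqref{eq:balance}.

\emph{Sufficiency.} By Propositions~\ref{prop:chain} and~\ref{prop:period}, $X$ is a minimal immersion of $\Sigma$ into $\R^3/\Lambda$. It is proper by~\eqref{eq:height}. Take sequences $\eps_i\to0$ and $h_i$. If $h_i$ stays at bounded distance from some $H_k$, then~\eqref{eq:height} shows that a slab of fixed width around $h_i$ meets only a compact part of that piece. There a subsequence converges to a Scherk embedding. Otherwise, along a subsequence, the slab meets only the two necks of one level, in the region where $|u|+|v|\to0$. By~\eqref{eq:X} they subconverge to vertical flat annuli. These are at distance $\omega/2$, because $L_k|\bd_k|\to0$ at inner levels and $\bd_k=0$ at end levels. All limits are embeddings. So $X$ is an embedding for small $\eps$, and the surfaces form a stacking.
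\end{proof}

\section{Proofs of main results}\label{sec:main}

\subsection{No free turn, no new examples}

\begin{lemma}\label{lem:max}
In a stacking, for small $\eps$, either $\bd=0$ or there is a turn $k$ with $\re\kappa_k>0$. Such a turn is free.
\end{lemma}

\begin{proof}
Suppose that $\bd\ne0$. Choose a level with $|\bd_k|>\|\bd\|_\infty/2$. It is inner, and we drop its subscript from the scalars. By~\eqref{eq:lip}, $|G_k|\le C|\bd_k|$. Multiplying~\eqref{eq:balance} by $\bn$ gives $\bn\cdot\bd_k=O(|\bd_k|/L)$. Hence $|w|\sim2|\bd_k|$. Multiplying~\eqref{eq:balance} by $Z_k$ gives
\[
Lw+O(|w|)=\tfrac12\big(\xi\kappa+\bar\xi\,(|\ff|^2+|\bx_k|^2)\big),
\qquad\text{so}\qquad \xi=L\bar w\,(1+o(1)).
\]

At a return, \eqref{eq:q} gives $w=m\tanh(\xi/2)$. Since $\xi\to0$, this implies $L|m|\to2$. That is impossible, because $|m|\le e^{-L/2}$ by~\eqref{eq:q} and~\eqref{eq:length}. So $k$ is a turn. There \eqref{eq:q} gives $m=w\tanh(\xi/2)$, and therefore
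\[
\kappa=m-|\bd_k|^2=\tfrac12L|w|^2(1+o(1)).
\]
Thus $\re\kappa_k>0$. Since $\kappa$ vanishes on end letters, the turn is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A turn requires three directions, and hence a triangular $\Lambda^\circ$. Suppose that the word has no free turn. Then $\bd=0$ by Lemma~\ref{lem:max}, so $q_{k,+}=\bar q_{k,-}=\kappa_k$. At a turn this would give $\xi_k=\ii\pi$, contrary to $\xi_k\to0$. So the word alternates between two letters. Moreover $\kappa_k\ne0$ at inner levels, so no inner level carries an end letter. Up to renaming, the word is $12$, $121$, or $\cdots1212\cdots$.

In the first case $\sM_\eps$ has genus $0$, and in the second it has genus $1$ and parallel ends. The non-flat properly embedded minimal surfaces in $\T^2\times\R$ of these two types are the Scherk surfaces~\cite{lhm} and the KMR examples~\cite{prt}, respectively.

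In the third case the A-periods have period $2$ in $k$. By uniqueness in Proposition~\ref{prop:chain}, so does the chain. The shift by $2$ preserves $\Phi$, so it is induced by a non-horizontal translation. The quotient consists of two spheres and four necks, and has genus $3$. By~\eqref{eq:antipodal}, the eight branch values of its Gauss map form antipodal pairs, and $\varrho$ is induced by an orientation-reversing translation. So it is a Meeks surface.

The converse is contained in Theorems~\ref{thm:tpms} and~\ref{thm:dpms}, which we prove next.
\end{proof}

The three words without a turn do occur, for every rhombic $\Lambda^\circ$. Take $\ff=\be$ and $\bd=0$, with $|\bx(j)|=1$ on end letters and $|\bx(j)|=1-\eps$ on the others, and apply Proposition~\ref{prop:balance}.

\subsection{The triangular lattice: two-sided words}

Fix any word with a free turn and a lattice satisfying~\eqref{eq:lattice}. After an isometry, the lattice is $O(\eps)$-close to $\Lambda^\circ$. We take $\ff=\be$ and look for horizontal vectors $\bd_k=(\alpha_k,\beta_k)$. Then
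\[
\kappa_k=1-|\bx_k|^2\ge0,\qquad q_{k,+}=q_{k,-}=q_k:=m_k+2\ii|\bx_k|\alpha_k,
\]
and
\begin{equation}\label{eq:qlower}
e^{-L_k}=|q_k|\ge m_k=\kappa_k+|\bd_k|^2.
\end{equation}
Assume that the inner necks are open. The chain $R_k(-z)$ has the same A-periods as $R_k(z)$, so the two coincide. Hence $z\mapsto-z$ is an automorphism of $\Sigma$ that preserves $\Phi_3$ and exchanges the necks $(k,\pm)$. So the real B-periods are horizontal. By Proposition~\ref{prop:period}, $F_k:=-G_k/2$ is horizontal too. We write $F_k=(F_k^\alpha,F_k^\beta)$.

Choose an \emph{axis} $\bu_k=\pm(1,0)$ at each turn and $\bu_k=\pm(0,1)$ at each return. Let $\cD_k$ be a small disk of fixed radius around $0$ if $k$ is a return with $\kappa_k>0$. At the other inner levels, let it be the half of this disk where $\bd_k\cdot\bu_k>0$. On $\cD_k$ we have $q_k\ne0$ and $\xi_k=2\ii\vartheta_k$, where
\[
\vartheta_k=\arctan\frac{2|\bx_k|\alpha_k}{m_k}\ \text{ at a return},\qquad
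\vartheta_k=-\arctan\frac{m_k}{2|\bx_k|\alpha_k}\ \text{ at a turn}.
\]
The balance equations become
\begin{equation}\label{eq:sym}
\Psi_k(\bd_k):=L_k\bd_k+\vartheta_k\bx_k=F_k(\bd).
\end{equation}

\begin{lemma}\label{lem:unique}
The system~\eqref{eq:sym} has at most one solution in $\prod\cD_k$.
\end{lemma}

\begin{proof}
Let $\bv$ be a horizontal unit vector, and put $X_1=\bx_k\cdot\bv$, $Y=\bd_k\cdot\bv$ and $a=\bd_k\cdot\bx_k$. The function $-L_k+\ii\vartheta_k$ differs from $\log q_k$ by a constant. So
\[
\bv\cdot D\Psi_k\,\bv=L_k-2\re\frac{(Y+\ii X_1)^2}{q_k}
=L_k-2\,\frac{m_kY^2-m_kX_1^2+4aX_1Y}{m_k^2+4a^2}.
\]
Since $4aX_1Y-m_kX_1^2\le4a^2Y^2/m_k$, this is at least $L_k-2Y^2/m_k\ge L_k-2$. The set $\cD_k$ is convex, so $\Psi_k$ expands distances by a factor of at least $\inf L_k-2$. If the disk is small, this factor is more than twice the constant in~\eqref{eq:lip}. Two solutions then satisfy $\|\bd-\bd'\|_\infty\le\frac12\|\bd-\bd'\|_\infty$.
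\end{proof}

To find a solution, we will construct compact convex sets $\cK_k\subset\cD_k$ within the disk $|\bd_k|\le3\eps$, and a map $\bd\mapsto\bd'$ of $\cK=\prod\cK_k$ to itself whose fixed points solve~\eqref{eq:sym}. The map will be continuous for the product topology by Proposition~\ref{prop:chain}. It then has a fixed point by the Schauder--Tychonoff theorem. On $\cK$, equations~\eqref{eq:lip} and~\eqref{eq:qlower} give
\begin{equation}\label{eq:apriori}
|F_k|\le C\eps,\qquad |\log\eps|-C\le L_k\le2\log(1/|\bd_k|).
\end{equation}
So~\eqref{eq:conditions} holds, and Proposition~\ref{prop:balance} yields a stacking. Since the word may vary in that proposition, $\eps_0$ does not depend on the word. The sets $\cK_k$ will vary continuously with $\eps$. By compactness and Lemma~\ref{lem:unique}, the solution therefore depends continuously on the lattice.

Fix a small $\eta>0$, to be specified in Lemma~\ref{lem:cones}. At a return or a free turn, let $\cC_k$ be the closed cone of vectors making an angle of at most $\arctan\eta$ with $\bu_k$.

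At a \emph{free turn} we always take $\cK_k=\{\bd_k\in\cC_k:\eps/2\le\bd_k\cdot\bu_k\le2\eps\}$. Omitting the subscript, we put
\[
\alpha'=\alpha\bigg(\frac{m}{2|\bx|\,\alpha\tan\big((L\alpha-F^\alpha)/|\bx|\big)}\bigg)^{1/2},\qquad \beta'=\frac{F^\beta}L.
\]
Here $L\sim|\log\eps|$ and $m\sim\kappa$, and the denominator is asymptotic to $2L\alpha^2$. So $|\alpha'|\sim(\kappa/2|\log\eps|)^{1/2}$, which lies in $[\eps/\sqrt2,\eps]$, and $\beta'=o(\eps)$. Hence $\bd_k'\in\cK_k$. If $\bd_k'=\bd_k$, then~\eqref{eq:sym} holds at level $k$.

\begin{proof}[Proof of Theorem~\ref{thm:tpms}]
All turns are free, and we give them the axis $(1,0)$. At a return, let $\cK_k$ be the disk $|\bd_k|\le\eps$, and put
\begin{equation}\label{eq:return}
\alpha'=\frac m{2|\bx|}\tan\frac{F^\alpha-L\alpha}{|\bx|},\qquad \beta'=\frac{F^\beta}L.
\end{equation}
Both are $o(\eps)$, by~\eqref{eq:apriori} and $m\le3\eps^2|\log\eps|$. So $\cK$ is mapped to itself, and a fixed point solves~\eqref{eq:sym}. At a return of this solution, $\vartheta_k\to0$ and $|q_k|\sim m_k\sim\kappa_k$, so $L_k\sim2|\log\eps|$. The distances now follow from~\eqref{eq:length}.

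If the word has period $n$, then so does $\bd$ by Lemma~\ref{lem:unique}, and so does the chain. The shift by $n$ is induced by a translation, and the quotient has genus $n+1$. Conversely, a translation that preserves the surface permutes the points with vertical normal and preserves the directions of the horizontal sections. So it shifts the pieces by a period of the word. If this shift is zero, the translation is horizontal. If it also preserves the orientation, it fixes $0\in\Omega_k$ and lies in $\Lambda$. This proves the last two claims.
\end{proof}

\subsection{The triangular lattice: words with ends}

An inner level may now carry an end letter. There $\kappa_k=0$, so the necks are open only if $\bd_k\ne0$. We must keep the contributions of the two neighboring levels from cancelling.

The matrices $\mM_k$ have no zero entry. So we can choose the signs of the axes one after another such that
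\begin{equation}\label{eq:signs}
\bu_k\cdot\mM_k\bu_{k-1}>0
\end{equation}
for consecutive inner levels. A turn that is not free is called \emph{bound}. Three consecutive turns carry three distinct letters, so they are not all bound. At a turn we have $\tau_k=\tau_{k+1}$, and we call $\tau_k\beta/\alpha$ the \emph{slope} of $(\alpha,\beta)$. At a bound turn, let $\cC_k$ be the closed convex cone around $\bu_k$ with slopes in $[-\mu_k^-,\mu_k^+]$, where
\[
\mu_k^\pm=\begin{cases}0.55,& k\pm1\text{ is a bound turn},\\ 1,&\text{otherwise}.\end{cases}
\]
At an end level, let $\cC_k=\{0\}$.

\begin{lemma}\label{lem:cones}
If $\eta$ is small, there is $c_0>0$, independent of the word, with the following property. Let $k$ be a return or a bound turn, let $\bd_{k\pm1}\in\cC_{k\pm1}$, and let $|\bv-N_k|\le c_0D_k$. Then $\bv\cdot\bu_k\ge c_0D_k$. If $k$ is a bound turn, then also $\bv\in\cC_k$.
\end{lemma}

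\begin{proof}
We claim that, for $0\ne\bd_{k-1}\in\cC_{k-1}$, the vector $\mM_k\bd_{k-1}$ has a positive product with $\bu_k$, and that it lies in the interior of $\cC_k$ if $k$ is a bound turn. The same then holds for $\mM_{k+1}^\top\bd_{k+1}$, by reversing the word, which negates all slopes. There are finitely many cases, so the lemma follows by compactness and convexity.

If $k-1$ is a return or a free turn, it suffices for small $\eta$ to test $\bd_{k-1}=\bu_{k-1}$. Positivity is then~\eqref{eq:signs}. If $k$ is a bound turn, then $\mu_k^-=1$, and the slope of the image is $-\sbb/\scc=-0.68\ldots$ or $\scc/\sa=0.51\ldots$, respectively. Both lie in $(-1,0.55)$.

If $k-1$ is a bound turn and $\bd_{k-1}$ has slope $\mu$, then
\[
\mM_k\bd_{k-1}=-\alpha_{k-1}\big(\sa-\scc\mu,\ \tau_k(\scc+\sbb\mu)\big).
\]
Since $|\mu|\le1$ and $\sa>\scc>\sbb$, both components have the same signs as for $\mu=0$. So positivity follows from~\eqref{eq:signs}. If $k$ is also a bound turn, then $k+1$ is not. Thus $\mu\in[-1,0.55]$ and $\mu_k^+=1$. The slope $(\scc+\sbb\mu)/(\sa-\scc\mu)$ of the image is positive and increases with $\mu$. At $\mu=0.55$ it equals $0.98\ldots<1$.
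\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dpms}]
Let $n_k$ be the distance from $k$ to the nearest free turn, and put $b_k=(\eps/2)^{2^{n_k}}$. Free turns are treated as before. At the other inner levels, let
\[
\cK_k=\{\bd_k\in\cC_k:\ b_k\le\bd_k\cdot\bu_k\le\eps\}.
\]
Put $F_k^*=F_k$ at a return and $F_k^*=F_k-\vartheta_k\bx_k$ at a bound turn. At a bound turn $m_k=|\bd_k|^2$ and $|\beta_k|\le|\alpha_k|$, so $|\vartheta_k|\le|\bd_k|$. Let $\tilde F_k$ be the point nearest to $F_k^*$ in the closed disk of radius $c_0D_k$ around $N_k$. We define $\bd_k'$ as follows.
\begin{itemize}
\item At a bound turn, $\bd_k'=\tilde F_k/L_k$.
\item At a return, we use~\eqref{eq:return} with $\tilde F_k$ in place of $F_k$, and then replace $\alpha'$ by the nearest point of $[-\eta|\beta'|,\eta|\beta'|]$.
\end{itemize}
By Lemma~\ref{lem:cones}, $\bd_k'\in\cC_k$ and
\begin{equation}\label{eq:twosided}
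c_0D_k/L_k\le\bd_k'\cdot\bu_k\le|\bd_k'|\le CD_k/L_k.
\end{equation}
The right side is $o(\eps)$. One neighbor of $k$ is closer to a free turn, so $D_k\ge b_k^{1/2}$. Also $L_k\le2|\log b_k|$ by~\eqref{eq:apriori}. So the left side exceeds $b_k$ for small $\eps$. Hence $\cK$ is mapped to itself, and there is a fixed point $\bd$.

We show that neither truncation has any effect at this fixed point. First we check~\eqref{eq:ratio}. It is trivial where $\kappa_k=0$. It holds at free turns, since $|\bd_k|\ge\eps/2$ and $D_k\le6\eps$ there. At the remaining levels it follows from~\eqref{eq:twosided} and $L_k\le|\log\kappa_k|$. So Lemma~\ref{lem:coupling} applies, and with~\eqref{eq:twosided} it gives
\[
|F_k^*-N_k|\le C|\bd_k|+C\delta^{1/2}D_k=o(D_k)
\]
at returns and bound turns. Thus $\tilde F_k=F_k^*$. At a return, the value of $\alpha'$ in~\eqref{eq:return} then satisfies
\[
|\alpha'|\le Cm_k(D_k+L_k|\alpha_k|)\le CL_ke^{-L_k}|\beta_k|<\eta|\beta_k|,
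\]
by~\eqref{eq:qlower} and~\eqref{eq:twosided}. So it is not truncated either. Therefore $\bd$ solves~\eqref{eq:sym}, which proves the first part of the theorem.

For non-parallel ends, let the word begin with $1$ and end with $2$. A free turn is then an occurrence of $132$ or $231$. The words $132(12)^i$ and $132312(12)^i$, $i\ge0$, give every genus $g\ge1$ except $2$. If $|\bx(1)|=|\bx(2)|=1$, then $1-|\bx(3)|^2=2\cos\Theta-1$. So~\eqref{eq:lattice} can be satisfied for every $\Theta$ slightly less than $\pi/3$.

Conversely, the words of genus $2$ are $1212$, $1232$ and $1312$. None has a free turn, and none is the word of a Scherk surface or a KMR example. So Theorem~\ref{thm:main} excludes them. For any $g\ge1$, the proof of Theorem~\ref{thm:main} shows that $\bd\ne0$. Lemma~\ref{lem:max} then gives $|\ff|^2-|\bx(3)|^2>0$. Since $\kappa$ vanishes on the end letters, $|\bx(1)|=|\bx(2)|=|\ff|>|\bx(3)|$. Hence $\Theta<\pi/3$.
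\end{proof}

\begin{remark}
Theorem~\ref{thm:main} classifies the words, and Proposition~\ref{prop:balance} describes all surfaces with a given word by the balance equations. For words with a turn we have solved these equations only under a half-turn symmetry, and we do not claim that there are no other solutions. As in~\cite{cw}, we have not considered Scherk surfaces lifted to larger horizontal tori.
\end{remark}

\end{document}
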